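\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Completions of toric contractions]
{Completions of toric contraction morphisms by products of fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14E30.}
\keywords{Toric varieties, Equivariant completion, Extremal contraction,
Star subdivision}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}

\begin{document}

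\begin{abstract}
We give an elementary proof of Fujino's theorem on equivariant
completions of toric extremal contractions. It uses star subdivisions
and products of fans, and no Minimal Model Program. The completed
morphism is locally a product along the boundary, so it acquires neither
new singularities nor new classes of contracted curves. This also removes
Fujino's hypothesis on the canonical divisor and answers Koll\'ar's
question on higher relative Picard numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{fujino}, Fujino proved that every toric extremal contraction
$\varphi$ extends to a morphism of complete toric varieties
$$
\begin{matrix}
\ol\varphi: & \ol X& \longrightarrow &\ol W\\
            & \cup & &\cup\\
\varphi: & X& \longrightarrow &W
\end{matrix}
$$
in such a way that
\begin{enumerate}
\item[(i)] $\ol\varphi$ is projective and $\rho(\ol X/\ol W)=1$,
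\item[(ii)] $\ol X$ is $\QQ$-factorial if $X$ is, and
\item[(iii)] $\ol X$ is terminal (resp.~canonical) if $X$ is, provided
that $-K_X$ is $\varphi$-nef.
\end{enumerate}
This theorem makes Reid's description of extremal contractions
\cite{reid} available for non-complete varieties; see
\cite[Section 3]{fujino} and \cite{sato}. The only proof that we know of
is the original one. It first completes $\varphi$ by using finite
generation of divisorial algebras, $\QQ$-factorializations, and canonical
and terminal models. It then removes the unwanted curve classes by a
Minimal Model Program (MMP), which has to be set up for
non-$\QQ$-factorial varieties. When $K_X$ is $\varphi$-numerically
trivial, (iii) takes two such programs.

The purpose of this paper is to give a direct proof, in which unwanted
curve classes and singularities never appear. It has two steps. First,
we complete the target so that each affine chart has the form
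$U\times\Aff^r$ and meets $W$ in $U\times\Gm^r$. Over $U\times\Gm^r$, the
morphism $\varphi$ is a product $g\times\id_{\Gm^r}$. Second, we extend
it by $g\times\id_{\Aff^r}$. All the required properties can be read off
from these charts, with no division into cases.

Theorem \ref{main} is Fujino's theorem in full
(\cite[Theorems 2.11 and 2.12]{fujino}), including its relative
projectivity statement, and with the proviso on $K_X$ removed. We deduce
it from Theorem \ref{general}, which allows any relative Picard number.
As in \cite{fujino}, we take Sumihiro's theorem for granted. We need it
only to know that the base has some completion. Once one is given, the
construction is a finite algorithm.

The first step is not new. Lemma \ref{regular} is a non-functorial form
of W{\l}odarczyk's desingularization of relative conical complexes
\cite[Section 5]{wlo}, which he used to construct equisingular toroidal
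compactifications, and Definition \ref{rel} follows his notions. We
include a complete proof, which adapts the classical toric resolution
algorithm of \cite[Chapter I]{kkms}. The splitting of a torus factor from
a toric morphism is also standard (see \cite[1.3.4]{dc}). Our
contribution is the observation that every toric contraction onto $W$
extends over such a completion of $W$, with the same relative cone of
curves and the same singularities.

\vspace{3mm}

The paper is arranged as follows. Section \ref{sec2} contains the whole
proof. In Section \ref{sec3}, we answer Koll\'ar's question
\cite[Question 2.14]{fujino} and discuss flips. Section \ref{sec4} gives
two examples. The proof does not depend on the last two sections.

\begin{notation}
The ground field is algebraically closed, of any characteristic. Results
of \cite{fujino} are numbered as in its arXiv version dated March 26,
2005.

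(i) We write $\langle v_1,\dots,v_r\rangle$ for the cone generated by
$v_1,\dots,v_r$. If $N$ is a lattice and $\sigma\subset N_\RR$ is a cone,
then $\RR\sigma$ is its linear span, $N_\sigma=N\cap\RR\sigma$, and
$U_\sigma$ is its affine toric variety. A fan $\Sigma$ has support
$|\Sigma|$ and toric variety $X(\Sigma)$. An {\em equivariant completion}
of $X(\Sigma)$ is the toric variety of a complete fan containing
$\Sigma$. One always exists \cite[Theorem 3]{sumihiro}. An equivariant
completion of a toric morphism is an extension of it to equivariant
completions of its source and target.

(ii) As in \cite{fs}, a {\em toric morphism}
$f:X(\Delta)\to X(\Sigma)$ is one induced by a homomorphism $p$ of
lattices. It is proper if and only if $|\Delta|=p^{-1}(|\Sigma|)$
(\cite[Theorem 3.4.11]{cls}). It is {\em projective} if it is proper and
has a relatively ample line bundle. A {\em toric contraction} is a
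projective toric morphism with
$f_*\mathcal O_{X(\Delta)}=\mathcal O_{X(\Sigma)}$, or equivalently, with
$p$ surjective (see \cite[1.3]{dc}).

(iii) Let $\Gamma$ be a fan and $v\in|\Gamma|$ a primitive lattice
vector. The {\em star subdivision} of $\Gamma$ at $v$ consists of the
cones of $\Gamma$ not containing $v$ and of the {\em new cones}
$\eta+\langle v\rangle$, where $v\notin\eta$ and $\eta$ is a face of a
cone of $\Gamma$ containing $v$. Note that $v\notin\RR\eta$ for such a
face. The star subdivision is a fan with support $|\Gamma|$, and the
induced morphism to $X(\Gamma)$ is projective
(\cite[Section 11.1]{cls}).
\end{notation}

\section{Completions of toric contraction morphisms}\label{sec2}

We begin with the condition to be imposed on the completion of the
target.

\begin{defn}\label{rel}
Let $\Sigma$ be a subfan of a fan $\Gamma$ in $N_\RR$. A cone
$\gamma\in\Gamma$ is {\em $\Sigma$-simplicial} if
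$$
\gamma=\sigma+\langle w_1,\dots,w_r\rangle\qquad(r\geq 0),
$$
where $\sigma\in\Sigma$ and the $w_i$ are primitive lattice vectors
outside $|\Sigma|$ that are linearly independent modulo $\RR\sigma$.

In this case $\gamma\simeq\sigma\times\RR_{\geq 0}^r$, so a face of
$\gamma$ is generated by a face of $\sigma$ and some of the $w_i$. The
expression is unique, since the $w_i$ generate exactly those rays of
$\gamma$ that are not in $\Sigma$. We call $\sigma$ the {\em
$\Sigma$-part} of $\gamma$ and put
$$
m(\gamma):=[\,N_\gamma:N_\sigma\oplus\ZZ w_1\oplus\dots\oplus\ZZ w_r\,].
$$
This is the absolute value of the determinant of $w_1,\dots,w_r$ in the
lattice $N_\gamma/N_\sigma$. We say that $\gamma$ is {\em
$\Sigma$-regular} if it is $\Sigma$-simplicial and $m(\gamma)=1$.
\end{defn}

\begin{lem}[cf.~{\cite[Section 5]{wlo}}]\label{regular}
Let $\Sigma$ be a subfan of a fan $\Gamma$. After finitely many star
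subdivisions of $\Gamma$ at vectors outside $|\Sigma|$, every cone is
$\Sigma$-regular.
\end{lem}

\begin{proof}
Such subdivisions keep $\Sigma$ as a subfan.

{\em Step} 1. Choose one primitive vector in the relative interior of
each cone of $\Gamma\setminus\Sigma$. These vectors $b_1,\dots,b_n$ lie
outside $|\Sigma|$. Subdivide at them in turn. By Notation (iii) and
induction on $t$, every cone obtained after $t$ subdivisions has the form
$$
\eta+\langle b_j\mid j\in J\rangle,\qquad J\subset\{1,\dots,t\},
$$
where $\eta\in\Gamma$ contains none of $b_1,\dots,b_t$, and the $b_j$
with $j\in J$ are linearly independent modulo $\RR\eta$. For $t=n$, this
forces $\eta\in\Sigma$. So every cone is now $\Sigma$-simplicial.

This property persists under any further star subdivision at a vector
$v\notin|\Sigma|$: a new cone $\eta+\langle v\rangle$ is
$\Sigma$-simplicial, with the same $\Sigma$-part as $\eta$.

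{\em Step} 2. Define the {\em size} of a cone $\gamma$ with
$\Sigma$-part $\sigma$ to be the pair $(\dim\sigma,m(\gamma))$, and order
sizes lexicographically. Call $\gamma$ {\em bad} if $m(\gamma)>1$.
Suppose that there is a bad cone, and let
$\gamma=\sigma+\langle w_1,\dots,w_r\rangle$ have the largest size among
the bad cones. Since $m(\gamma)>1$, there is a lattice vector
$$
v=u+a_1w_1+\dots+a_rw_r,\qquad u\in\RR\sigma,\quad 0\leq a_i<1,
$$
with some $a_i>0$. By adding a suitable element of $\sigma\cap N$ and
then dividing by a positive integer, we may assume that $u$ lies in the
relative interior of $\sigma$ and that $v$ is primitive. Then $v$ lies in
the relative interior of the face
$\gamma_0=\sigma+\langle w_i\mid a_i>0\rangle$. Since
$\gamma_0\notin\Sigma$, we have $v\notin|\Sigma|$. We claim that every
new cone of the star subdivision at $v$ has smaller size than $\gamma$.

Let $\gamma'=\sigma'+\langle w'_1,\dots,w'_l\rangle$ be a cone containing
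$v$, written as in Definition \ref{rel}. It has $\gamma_0$ as a face. So
$\sigma$ is a face of $\sigma'$, and the $w_i$ with $a_i>0$ occur among
the $w'_j$. These $a_i$ are not integers, so $v$ shows that $\gamma'$ is
bad. By the choice of $\gamma$, we get $\sigma'=\sigma$ and
$m(\gamma')\leq m(\gamma)$.

Now let $\eta$ be a face of $\gamma'$ with $v\notin\eta$. If
$\eta\not\supset\sigma$, then the $\Sigma$-part of
$\eta+\langle v\rangle$ is a proper face of $\sigma$, so the size is
smaller. If $\eta\supset\sigma$, then $\eta$ omits some $w_i$ with
$a_i>0$. Replacing this $w_i$ by $v$ in the list $w'_1,\dots,w'_l$
multiplies the determinant in $N_{\gamma'}/N_\sigma$ by $a_i$. Passing to
a sublist does not increase the index of the generated subgroup in its
saturation. Hence
$$
m(\eta+\langle v\rangle)\leq a_i\,m(\gamma')<m(\gamma).
$$
This proves the claim.

Thus the subdivision removes $\gamma$ and creates only cones of smaller
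size. After finitely many repetitions, no bad cone of this size remains.
Since the sizes are well ordered, the process ends with no bad cones.
\end{proof}

The next proposition extends a contraction over such a fan.

\begin{prop}\label{product}
Let $f:X=X(\Delta)\to Y=X(\Sigma)$ be a toric contraction. Let
$\ol\Sigma\supset\Sigma$ be a complete fan all of whose cones are
$\Sigma$-regular, and put $\ol Y=X(\ol\Sigma)$. Then $f$ has an
equivariant completion $\ol f:\ol X\to\ol Y$ with the following property.
For every $\gamma\in\ol\Sigma$, the morphism
$\ol f^{-1}(U_\gamma)\to U_\gamma$ is torically isomorphic to a product
\begin{equation}\label{chart}
g\times\id:V\times\Aff^r\longrightarrow U\times\Aff^r,
\end{equation}
where $g:V\to U$ is a toric morphism, and the parts of the source and
the target lying in $X$ and $Y$ are $V\times\Gm^r$ and $U\times\Gm^r$,
respectively.
\end{prop}

\begin{proof}
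Let $N$ be the lattice of $Y$. Since the lattice map $p$ is surjective,
we may identify the lattice of $X$, once and for all, with $N_0\oplus N$
so that $p$ is the second projection. In particular, we regard $N$ as a
sublattice of the lattice of $X$.

For $\sigma\in\Sigma$, let
$\Delta_\sigma=\{\delta\in\Delta\mid p(\delta)\subset\sigma\}$ be the fan
of $f^{-1}(U_\sigma)$. Its support is $p^{-1}(\sigma)$ because $f$ is
proper. For $\gamma\in\ol\Sigma$, write $\gamma=\sigma+\tau$ with
$\tau=\langle w_1,\dots,w_r\rangle$ as in Definition \ref{rel}, and put
$$
\Delta_\gamma:=\{\delta+\tau'\mid\delta\in\Delta_\sigma,\
\tau'\text{ is a face of }\tau\}.
$$
Since $m(\gamma)=1$ and $N_\gamma$ is a direct summand of $N$, we have
$$
N=L\oplus\ZZ w_1\oplus\dots\oplus\ZZ w_r
$$
for some sublattice $L\supset N_\sigma$. Therefore $\Delta_\gamma$ is the
product of the fan $\Delta_\sigma$ in $(N_0\oplus L)_\RR$ and the fan of
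$\Aff^r$. In particular, it is a fan with support $p^{-1}(\gamma)$.

If $\gamma'$ is a face of $\gamma$, then
$\Delta_{\gamma'}\subset\Delta_\gamma$ by definition. So any two fans
$\Delta_{\gamma_1}$ and $\Delta_{\gamma_2}$ have the common subfan
$\Delta_{\gamma_1\cap\gamma_2}$, whose support is the intersection of
their supports. Hence $\ol\Delta:=\bigcup_\gamma\Delta_\gamma$ is a fan.
It is complete and contains $\Delta$, and $p$ induces
$\ol f:\ol X:=X(\ol\Delta)\to\ol Y$ with
$\ol f^{-1}(U_\gamma)=X(\Delta_\gamma)$.

Let $V$ be the toric variety of $\Delta_\sigma$ for the lattice
$N_0\oplus L$, and let $U$ be that of $\sigma$ for the lattice $L$. The
product decomposition above gives \eqref{chart}. Finally,
$w_i\notin|\Sigma|$ for every $i$. So a cone $\delta+\tau'$ of
$\Delta_\gamma$ belongs to $\Delta$ exactly when $\tau'=\{0\}$, and a
face of $\gamma$ belongs to $\Sigma$ exactly when it is a face of
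$\sigma$. This proves the last assertion.
\end{proof}

We now come to the two main statements. The first holds for every toric
contraction. The second is Fujino's theorem.

\begin{thm}\label{general}
Let $f:X\to Y$ be a toric contraction and $Y'$ an equivariant completion
of $Y$. Then $f$ has an equivariant completion $\ol f:\ol X\to\ol Y$ such
that
\begin{enumerate}
\item[(a)] the identity of $Y$ extends to a projective toric morphism
$\ol Y\to Y'$,
\item[(b)] $\ol f$ is projective, hence a toric contraction,
\item[(c)] the inclusion $X\subset\ol X$ induces an isomorphism from
$N_1(X/Y)$ to $N_1(\ol X/\ol Y)$ that maps $NE(X/Y)$ onto
$NE(\ol X/\ol Y)$, so that $\rho(\ol X/\ol Y)=\rho(X/Y)$, and
\item[(d)] $\ol X$ is covered by open subsets isomorphic to open subsets
of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{regular} to the fans of $Y\subset Y'$. This gives
$\ol Y$, and (a) holds because star subdivisions are projective. Let
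$\ol f$ be given by Proposition \ref{product}. We check the rest in the
charts \eqref{chart}. Put $\mathbf 1=(1,\dots,1)\in\Gm^r$.

(b) Let $D$ be a torus invariant Cartier divisor on $X$ and $\ol D$ its
closure in $\ol X$. On $V\times\Gm^r$, we have $D=D_V\times\Gm^r$, where
the Cartier divisor $D_V$ is the restriction of $D$ to
$V\times\{\mathbf 1\}$. So $\ol D=D_V\times\Aff^r$ on $V\times\Aff^r$,
and $\ol D$ is Cartier. If $D$ is $f$-ample, then $D_V$ is $g$-ample in
every chart, and hence $\ol D$ is $\ol f$-ample.

(c) Every Cartier divisor on $X$ is linearly equivalent to a torus
invariant one. Thus, by the proof of (b), every line bundle on $X$
extends to $\ol X$. So $N_1(X/Y)\to N_1(\ol X/\ol Y)$ is injective. A
complete curve contracted by $\ol f$ lies in a chart, where it has the
form $C\times\{t\}$ with $C\subset V$ contracted by $g$. Moving $t$ in
$\Aff^r$ shows that it is numerically equivalent to
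$C\times\{\mathbf 1\}$, which is a curve in $X$ contracted by $f$. This
gives surjectivity, both for $N_1$ and for $NE$.

(d) The translates of $\Gm^r$ by vectors of $\Aff^r$ cover $\Aff^r$. So
$V\times\Aff^r$ is covered by copies of the open subset
$V\times\Gm^r$ of $X$.
\end{proof}

\begin{thm}[cf.~{\cite[Theorems 2.11 and 2.12]{fujino}}]\label{main}
Suppose that $f:X\to Y$ is a projective toric morphism, that $R$ is an
extremal ray of $NE(X/Y)$, and that $\varphi:X\to W$ is the contraction
of $R$ over $Y$. Fix any equivariant completion $\ol Y$ of $Y$. Then
$\varphi$ extends to a toric morphism $\ol\varphi:\ol X\to\ol W$ such
that
\begin{enumerate}
\item[(i)] $X\subset\ol X$ and $W\subset\ol W$ are equivariant
completions,
\item[(ii)] $\ol\varphi$ is projective and $\rho(\ol X/\ol W)=1$,
\item[(iii)] $W\to Y$ extends to a projective toric morphism
$\ol W\to\ol Y$, and
\item[(iv)] $\ol X$ has each of the following properties that $X$ has:
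$\QQ$-factorial, terminal, canonical, non-singular.
\end{enumerate}
\end{thm}

\begin{proof}
Recall what it means that $\varphi$ is the contraction of $R$ (see
\cite[Section 4]{fs}): it is a toric contraction over $Y$, the toric
morphism $W\to Y$ is projective, and the contracted curves are those
with class in $R$. In particular, $\rho(X/W)=1$.

We first complete $W$ over $\ol Y$. Let $Q$ be the image of the lattice
of $W$ in that of $Y$. Intersecting the cones of the fans of
$Y\subset\ol Y$ with $Q_\RR$, we obtain toric varieties $Z\subset Z'$
with lattice $Q$, and $Z'$ is complete. The morphism $Z'\to\ol Y$ is
affine and proper, hence finite. The morphism $W\to Y$ factors through a
toric contraction $W\to Z$. Theorem \ref{general} (a) and (b), applied to
$W\to Z$ and $Z'$, give an equivariant completion $W'$ of $W$ that is
projective over $Z'$, and hence over $\ol Y$.

Now apply Theorem \ref{general} to $\varphi$ and $W'$. We obtain
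$\ol\varphi$ satisfying (i). Assertion (ii) follows from (b) and (c), and
(iii) follows from (a). The properties in (iv) are Zariski local, so (iv)
follows from (d).
\end{proof}

\begin{rem}
Assertion (iv) contains (1) and (2) of \cite[Theorem 2.11]{fujino} and
$(2')$ of \cite[Theorem 2.12]{fujino}. The assumption made there that
$-K_X$ is $\varphi$-ample or $\varphi$-nef is not needed. If no $\ol Y$
is prescribed, we choose one by Sumihiro's theorem.
\end{rem}

\section{Applications of the completions}\label{sec3}

\begin{say}
Koll\'ar asked whether a projective toric morphism with connected fibers
and relative Picard number $k\geq 2$ has an equivariant completion with
the same relative Picard number (\cite[Question 2.14]{fujino}). The
answer is yes. We are not aware of an earlier proof.
\end{say}

\begin{cor}\label{kollar}
Every surjective projective toric morphism $f:X\to Y$ has an equivariant
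completion $\ol f:\ol X\to\ol Y$ such that $\ol f$ is projective and
$\rho(\ol X/\ol Y)=\rho(X/Y)$.
\end{cor}

\begin{proof}
The image $Q$ of the lattice map has finite index in the lattice $N$ of
$Y$. Let $Z$ be defined by the fan of $Y$ and the lattice $Q$. Complete
the toric contraction $X\to Z$ to $\ol X\to\ol Z$ by Theorem
\ref{general}. Let $\ol Y$ be defined by the fan of $\ol Z$ and the
lattice $N$. The morphisms $Z\to Y$ and $\ol Z\to\ol Y$ are finite, so
composing with them affects neither projectivity nor the set of
contracted curves.
\end{proof}

\begin{say}
In the proof of Theorem \ref{general}, the variety $\ol Y$ is chosen
without reference to $f$. So all toric contractions onto a given variety
extend over one completion of it. For example, a toric flip
$X\to W\leftarrow X^+$ extends to a diagram
$\ol X\to\ol W\leftarrow\ol{X^+}$ of complete toric varieties with the
same two relative Picard numbers. This diagram is again a flip. Indeed,
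in a chart \eqref{chart}, smallness and relative ampleness of $\pm K$ are
properties of $g$ alone.
\end{say}

\section{Examples of completions}\label{sec4}

The first example shows why Step 2 of Lemma \ref{regular} is needed.

\begin{ex}
Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$, and let $\Sigma$
consist of $\sigma=\langle e_1,e_2\rangle$ and its faces. Let
$X\to Y=\Aff^2\times\Gm$ be the blow-up given by the star subdivision at
$e_1+e_2$. Suppose that a completion of $\Sigma$ contains
$\gamma=\sigma+\langle w\rangle$, where $w=(1,1,2)$. This cone is
$\Sigma$-simplicial with $m(\gamma)=2$. If we formed $\Delta_\gamma$ at
this stage, it would contain $\langle e_1+e_2,w\rangle$. That cone is not
terminal, although $X$ is non-singular, because
$$
v=\tfrac12(e_1+e_2)+\tfrac12w=(1,1,1)
$$
is a lattice vector. Subdividing at $v$, as in Step 2, replaces $\gamma$
by the $\Sigma$-regular cones $\langle e_1,e_2,v\rangle$,
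$\langle e_1,v,w\rangle$, and $\langle e_2,v,w\rangle$.
\end{ex}

The second example writes down a Mori fiber space of the kind whose
existence is shown in \cite[Example 3.11]{fujino}.

\begin{ex}
Let $e_0,\dots,e_3$ be the standard basis of $\ZZ^4$, and let
$$
p:\ZZ^4+\ZZ\cdot\tfrac14(2,1,1,1)\longrightarrow
N=\ZZ^3+\ZZ\cdot\tfrac14(1,1,1)
$$
forget the $e_0$-coordinate. Let $\Delta$ have the two maximal cones
$\langle\pm e_0,e_1,e_2,e_3\rangle$, and let $\Sigma$ have the single
maximal cone $\langle e_1,e_2,e_3\rangle$. The resulting contraction
$X\to Y$ has relative Picard number one. Here $X$ is $\QQ$-factorial and
terminal, while $Y$ is not canonical.

Put $w=-\frac14(1,1,1)$. For $1\leq i<j\leq 3$, the vectors $e_i,e_j,w$
form a basis of $N$. So the cones $\langle e_i,e_j,w\rangle$ are
$\Sigma$-regular, and they complete $Y$ to $\ol Y=\mathbb P(1,1,1,4)$.
Choose a splitting of $p$ that sends $w$ to
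$\widetilde w=-\frac14(2,1,1,1)$. Proposition \ref{product} adds to
$\Delta$ the six non-singular cones
$\langle\pm e_0,e_i,e_j,\widetilde w\rangle$ and their faces. We obtain a
four-dimensional toric Mori fiber space $\ol X\to\mathbb P(1,1,1,4)$
whose base is not canonical.
\end{ex}

\begin{thebibliography}{KKMS}

\bibitem[CLS]{cls}
D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck,
{\em Toric varieties}, Graduate Studies in Mathematics {\bf 124},
Amer. Math. Soc., 2011.

\bibitem[dC]{dc}
M.~A.~de Cataldo, Proper toric maps over finite fields,
arXiv:1503.02679.

\bibitem[F]{fujino}
O.~Fujino, Equivariant completions of toric contraction morphisms,
Tohoku Math. J. (2) {\bf 58} (2006), 303--321; arXiv:math/0311068.

\bibitem[FS]{fs}
O.~Fujino and H.~Sato, Introduction to the toric Mori theory,
Michigan Math. J. {\bf 52} (2004), 649--665; arXiv:math/0307180.

\bibitem[KKMS]{kkms}
G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat,
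{\em Toroidal embeddings I}, Lecture Notes in Math. {\bf 339},
Springer, 1973.

\bibitem[R]{reid}
M.~Reid, Decomposition of toric morphisms, in {\em Arithmetic and
geometry, Vol.~II}, Progr. Math. {\bf 36}, Birkh\"auser, 1983, 395--418.

\bibitem[Sa]{sato}
H.~Sato, Combinatorial descriptions of toric extremal contractions,
Nagoya Math. J. {\bf 180} (2005), 111--120; arXiv:math/0404476.

\bibitem[Su]{sumihiro}
H.~Sumihiro, Equivariant completion,
J. Math. Kyoto Univ. {\bf 14} (1974), 1--28.

\bibitem[W]{wlo}
J.~W{\l}odarczyk, Functorial resolution except for toroidal locus.
Toroidal compactification, arXiv:2007.13846.

\end{thebibliography}

\end{document}
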